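\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=16.5cm,textheight=22.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oX}{\overline{X}}
\newcommand{\Med}{\operatorname{Med}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\textbf{The degree of the medial axis of an algebraic variety}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N10, 14C17, 14P05, 58K60}

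\begin{abstract}
\noindent The medial axis of a real variety is the set of points that have more than one nearest point on it. Its complex counterpart is the bisector hypersurface. We compute the degree of this hypersurface, in terms of polar classes, for every smooth variety in general position, of any dimension and codimension. For a general hypersurface of degree $d\geq 3$ we prove that the bisector hypersurface is irreducible. This gives the sharp bound for the degree of a polynomial needed to vanish on the medial axis of a nonsingular real hypersurface of degree $d\geq 3$ in $\R^n$. For plane curves the bound is $d(d-1)(d^2+3d-8)/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a non-empty closed subset of the Euclidean space $\R^n$, $n\geq 2$. The \emph{medial axis} $\Med(A)$ is the set of points of $\R^n$ with at least two nearest points in $A$. It was introduced by Blum \cite{Blum} as a descriptor of shapes, and it is the set of data for which best approximation by points of $A$ is not unique. When $A$ is an algebraic variety, $\Med(A)$ lies on an algebraic hypersurface. This paper determines the degree of that hypersurface.

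We work in $V=\C^n$ with the bilinear form $\langle x,y\rangle=x_1y_1+\cdots+x_ny_n$. We write $\|x\|^2=\langle x,x\rangle$, and keep the symbol $|x|$ for the Hermitian norm. Let $\oX\subseteq\PP^n=V\cup H_\infty$ be a smooth irreducible variety of dimension $m$, with $1\leq m\leq n-1$, and let $X=\oX\cap V$. For $u\in V$ we denote by $\varphi_u\colon X\to\C$ the function $\varphi_u(x)=\|x-u\|^2$.

\begin{dfn}
The \emph{focal locus} $\Sigma_X$ is the set of $u\in V$ for which $\varphi_u$ has a degenerate critical point. The \emph{bisector hypersurface} $B_X$ is the Zariski closure of the set of $u\in V$ for which $\varphi_u$ has two distinct critical points with the same critical value.
\end{dfn}

If $X$ is real, then $\Med(X\cap\R^n)\subseteq B_X$. Both loci are detected by one polynomial.

\begin{dfn}\label{def: ED polynomial}
Let $t_1(u),\ldots,t_N(u)$ be the critical values of $\varphi_u$ for general $u$. The \emph{ED polynomial} of $X$ and its \emph{discriminant} are
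\[
E_X(u,t)\coloneqq\prod_{k=1}^N\bigl(t-t_k(u)\bigr),\qquad D_X(u)\coloneqq\prod_{k<l}\bigl(t_k(u)-t_l(u)\bigr)^2.
\]
\end{dfn}

Let $h$ be the hyperplane class of $\oX$ and let $p_0,\ldots,p_m$ be its polar classes (see Section \ref{section: preliminaries}). We set
\begin{equation}\label{eq: invariants}
N\coloneqq\sum_{i=0}^m\int_{\oX}p_ih^{m-i},\qquad \delta\coloneqq\int_{\oX}p_m,\qquad \sigma\coloneqq m\delta+2\sum_{i=0}^{m-1}\int_{\oX}p_1p_ih^{m-1-i}.
\end{equation}
Proposition \ref{prop: degree D} shows that the two uses of the letter $N$ agree for the varieties we consider. A statement holds \emph{in general position} if it holds for $g\oX$ for all $g$ in a non-empty Zariski open subset of $\operatorname{PGL}_{n+1}(\C)$. The empty hypersurface has degree $0$.

\begin{thm*}
Let $\oX\subseteq\PP^n$ be a smooth irreducible variety in general position. Then $\Sigma_X$ and $B_X$ are hypersurfaces without common components. If $F$ and $G$ are their reduced equations, then $D_X=c\,F^3G^2$ for a constant $c\neq 0$. Moreover $\deg\Sigma_X=\sigma$ and
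\begin{equation}\label{eq: main}
\deg B_X=N(N-1)-\binom{\delta}{2}-\frac{3}{2}\,\sigma.
\end{equation}
\end{thm*}

For a hypersurface of degree $d$, the right-hand side of (\ref{eq: main}) becomes
\begin{equation}\label{eq: b(n,d)}
b(n,d)\coloneqq N^2-4N+3d-\frac{\delta(\delta+3n-4)}{2},\qquad N=d\sum_{i=0}^{n-1}(d-1)^i,\quad\delta=d(d-1)^{n-1}.
\end{equation}
The real medial axis need not be Zariski dense in $B_X$. For an ellipse, $B_X$ consists of the two axes, and the medial axis is a segment of one of them. Our second result shows that this does not happen for general hypersurfaces of higher degree.

\begin{thm}\label{thm: real}
Let $n\geq 2$ and $d\geq 3$. Let $f\in\R[x_1,\ldots,x_n]$ have degree at most $d$, and suppose that its real zero set $A$ is non-empty and that $\nabla f\neq 0$ on $A$.
\begin{itemize}
\item[$i)$] There is a non-zero polynomial of degree at most $b(n,d)$ that vanishes on $\Med(A)$.
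\item[$ii)$] If $f$ is general, then the Zariski closure of $\Med(A)$ is an irreducible hypersurface of degree exactly $b(n,d)$.
\end{itemize}
\end{thm}

Several related degrees are known. The number $N$ is the \emph{Euclidean distance degree}, studied by Draisma, Horobe\c{t}, Ottaviani, Sturmfels and Thomas \cite{DHOST}. The degree of the focal locus goes back to Salmon for plane curves and surfaces in three-space, and to Catanese and Trifogli \cite{CT,Trifogli} in general. We rederive it only because we need the precise multiplicities. The number of bottlenecks was expressed through polar classes by Di Rocco, Eklund and Weinstein \cite{DEW}. We refer to \cite{BKS} for an account of the subject.

The ED polynomial was studied by Ottaviani and Sodomaco \cite{OS}, and its discriminant by Horobe\c{t} and Weinstein \cite{HW}. The latter authors relate its zero set to the focal and bisector loci, and obtain an upper bound for their degrees. They take the discriminant with respect to $\sqrt{t}$, which adds the factor $E_X(u,0)$, and $B_X$ corresponds to their proper bisector locus. Rydell and Horobe\c{t} \cite{RH} observed that the decomposition may fail when critical points escape to infinity. To our knowledge, no general formula for $\deg B_X$ was available.

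Our method is to compute the degree of the product $D_X$ from the growth of its factors, and then to remove the contribution of $\Sigma_X$. The exponents $3$ and $2$ are those of the caustic and of the Maxwell stratum in a versal family, which are classical in singularity theory. They are used for degree computations with generic polynomials in \cite{Esterov,LZ}. Here the variety is arbitrary and only its position is general, so we have to show that no worse degeneration occurs in codimension one. We do this by moving the hyperplane at infinity together with the metric.

Section \ref{section: preliminaries} collects the facts we use on polar classes and on the normal correspondence. In Section \ref{section: discriminant} we compute the degree of $D_X$ and that of the branch divisor. The Main Theorem is proved in Section \ref{section: proof}, and Theorem \ref{thm: real} in Section \ref{section: real}. Section \ref{section: examples} contains examples.

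\section{Preliminaries}\label{section: preliminaries}

Write $\PP^n=\PP(\C\oplus V)$, so that $H_\infty=\PP(V)$. Let $Q=\{\|x\|^2=0\}\subseteq H_\infty$ be the isotropic quadric. We denote by $X_\infty$ the intersection $\oX\cap H_\infty$, and by $C\subseteq V$ the affine cone over it.

\begin{dfn}
The variety $X$ is \emph{transversal} if $\oX$ is transversal to $H_\infty$, and $X_\infty$ is transversal to $Q$ inside $H_\infty$. For $m=1$ the second condition means that $X_\infty\cap Q=\emptyset$.
\end{dfn}

By Bertini's theorem, a variety in general position is transversal. \emph{In this section and the next we assume that $X$ is transversal.} The condition on $Q$ is equivalent to
\begin{equation}\label{eq: transversality}
a\notin(T_aC)^\perp\quad\text{for all }a\in C\setminus\{0\}.
\end{equation}
Indeed $a\in T_aC$, so a vector $a\in(T_aC)^\perp$ is isotropic, and then $T_aC\subseteq a^\perp$ says that $X_\infty$ is tangent to $Q$ at $[a]$.

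For $x\in\oX$, let $\widehat{T}_x\subseteq\C\oplus V$ be the cone over the embedded tangent space. It is never contained in $V$. Hence the spaces $\widehat{T}_x\cap V$ form a vector bundle $\mathcal{T}$ of rank $m$ on $\oX$. Its fibre is $T_xX$ at $x\in X$, and $T_aC$ at $[a]\in X_\infty$.

Let $\mathcal{K}$ be the bundle of linear forms on $\C\oplus V$ that vanish on $\widehat{T}_x$. Restriction to $V$ and the bilinear form identify $\mathcal{K}$ with $\mathcal{T}^\perp$. The \emph{polar classes} are defined by
\[
p_0+p_1+\cdots+p_m=c(\mathcal{K})^{-1}.
\]
In particular $p_1=K_{\oX}+(m+1)h$. The integers $\mu_i=\int p_ih^{m-i}$ are the \emph{polar degrees}. Since $\mathcal{K}$ restricts to the analogous bundle of $X_\infty\subseteq H_\infty$, the polar degrees of $X_\infty$ are $\mu_0,\ldots,\mu_{m-1}$.

We need two known results. For the first see \cite[Chapters 1 and 2]{GKZ}.

\begin{prop}\label{prop: dual}
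The dual variety $\oX^\vee$ is a hypersurface if and only if $\delta\neq 0$. In that case it has degree $\delta$, and a general tangent hyperplane cuts $\oX$ in a divisor whose only singularity is one nondegenerate double point.
\end{prop}

The second is \cite[Theorem 5.4]{DHOST}, applied to $X_\infty$. Its hypothesis, that the conormal variety does not meet the diagonal, is (\ref{eq: transversality}). For $m=1$ it is applied to each of the points of $X_\infty$.

\begin{thm}[Draisma--Horobe\c{t}--Ottaviani--Sturmfels--Thomas]\label{thm: DHOST}
For general $v\in V$, the function $\|a-v\|^2$ has exactly $\mu_0+\cdots+\mu_{m-1}=N-\delta$ critical points on $C\setminus\{0\}$.
\end{thm}

Now consider the \emph{normal correspondence}
\[
\mathcal{N}\coloneqq\{(x,u)\in X\times V\ |\ u-x\in(T_xX)^\perp\},\qquad\pi\colon\mathcal{N}\to V,\quad\pi(x,u)=u.
\]
It is an affine bundle over $X$, hence a smooth affine variety of dimension $n$. The fibre $\pi^{-1}(u)$ is the critical scheme of $\varphi_u$. Thus $\Sigma_X$ is the image of the ramification locus of $\pi$.

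\begin{lmm}\label{lmm: growth}
Let $(x_k,u_k)\in\mathcal{N}$ be a sequence with $|x_k|\to\infty$.
\begin{itemize}
\item[$i)$] The ratio $|u_k|/|x_k|$ does not tend to $0$.
\item[$ii)$] If $|u_k|/|x_k|\to\infty$ and $u_k/|u_k|\to v$, then the hyperplane $v^\perp$ is tangent to $X_\infty$.
\end{itemize}
\end{lmm}

\begin{proof}
Passing to a subsequence, we may assume that $x_k/|x_k|\to a\in C\setminus\{0\}$. Since $\mathcal{T}$ is a vector bundle, $T_{x_k}X\to T_aC$. If $|u_k|/|x_k|\to 0$, we divide $u_k-x_k$ by $|x_k|$ and get $a\in(T_aC)^\perp$, against (\ref{eq: transversality}). In case $ii)$ we divide by $|u_k|$ and get $v\in(T_aC)^\perp$.
\end{proof}

By part $i)$ the map $\pi$ is proper. A proper map of affine varieties is finite, and a finite map between smooth varieties of the same dimension is flat. Hence $E_X$ is the characteristic polynomial of the multiplication by $\|x-u\|^2$ on the locally free module $\pi_*\mathcal{O}_{\mathcal{N}}$. In particular $E_X$ and $D_X$ are polynomials in $u$ (compare \cite{OS}), and the zero set of $D_X$ is $\Sigma_X\cup B_X$.

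Near a point outside $\Sigma_X$, the critical points $x_k(u)$ and their values $t_k(u)$ are holomorphic. Since $x_k$ is critical, we have
\begin{equation}\label{eq: gradient}
\nabla t_k=2(u-x_k),\qquad\text{hence}\qquad\nabla(t_k-t_l)=2(x_l-x_k)\neq 0\quad\text{for }k\neq l.
\end{equation}
So $D_X$ is not the zero polynomial. Finally, we set
\[
Z_X\coloneqq\{(u,x,y)\ |\ (x,u),(y,u)\in\mathcal{N},\ x\neq y,\ \varphi_u(x)=\varphi_u(y)\}.
\]

\begin{lmm}\label{lmm: purity}
Each of $\Sigma_X$, $Z_X$ and $B_X$ is empty or of pure dimension $n-1$.
\end{lmm}

\begin{proof}
The set $\Sigma_X$ is the image of the ramification divisor under the finite map $\pi$. The fibre product $\mathcal{N}\times_V\mathcal{N}$ is finite and flat over $V$, so all its components have dimension $n$ and dominate $V$. Outside the diagonal, $Z_X$ is cut out by one equation, which by (\ref{eq: gradient}) does not vanish on any component. Thus $Z_X$ has pure dimension $n-1$. The same holds for $B_X$, because $Z_X\to V$ has finite fibres.
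\end{proof}

\section{The discriminant of the ED polynomial}\label{section: discriminant}

As $u$ goes to infinity, the critical points of $\varphi_u$ split into two groups: some stay bounded, and the others move off as fast as $u$. This determines the degree of $D_X$.

\begin{prop}\label{prop: degree D}
The map $\pi$ has degree $N$, and
\[
\deg D_X=2N(N-1)-\delta(\delta-1).
\]
\end{prop}

\begin{proof}
Fix a general $v\in V$ and let $u=Rv$ with $R\to+\infty$. Subtracting the constant $R^2\|v\|^2$ from $\varphi_u$, we study the function
\[
\psi_R(x)=\|x\|^2-2R\langle v,x\rangle .
\]

The hyperplanes $\{\langle v,x\rangle=\text{const}\}$ form a general line through the point $H_\infty$ of the dual projective space, and $H_\infty\notin\oX^\vee$. This line meets $\oX^\vee$ in $\delta$ distinct general points. By Proposition \ref{prop: dual}, the function $\langle v,x\rangle$ has exactly $\delta$ critical points on $X$. They are nondegenerate and have distinct values $\alpha_1,\ldots,\alpha_\delta$. The implicit function theorem, applied to $\psi_R/R$, gives $\delta$ nondegenerate critical points of $\psi_R$, with values
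\begin{equation}\label{eq: small values}
-2\alpha_iR+O(1).
\end{equation}

By Theorem \ref{thm: DHOST}, the function $\|a\|^2-2\langle v,a\rangle$ has $N-\delta$ critical points $a_j$ on $C\setminus\{0\}$. They are nondegenerate by Sard's theorem. The critical value $\beta_j$, as a function of $v$, has gradient $-2a_j$. Hence for general $v$ the numbers $\beta_j$ are distinct and non-zero. Since $\oX$ is transversal to $H_\infty$, the varieties
\[
X_\varepsilon=\{a\in V\setminus\{0\}\ |\ [\varepsilon:a]\in\oX\}
\]
form a smooth family near each point of $X_0=C\setminus\{0\}$. Substitute $x=Ra$ and $\varepsilon=1/R$. The implicit function theorem gives $N-\delta$ nondegenerate critical points $x=Ra_j+O(1)$ of $\psi_R$, with values
\begin{equation}\label{eq: large values}
\beta_jR^2+O(R).
\end{equation}

For large $R$ there are no other critical points. Indeed, take critical points $x_k$ of $\psi_{R_k}$ with $R_k\to\infty$. As $v^\perp$ is not tangent to $X_\infty$, Lemma \ref{lmm: growth} gives a subsequence along which either $x_k$ converges, or $x_k/R_k$ converges to a non-zero vector. The limit is a critical point of $\langle v,x\rangle$ in the first case and one of the $a_j$ in the second. By the uniqueness in the implicit function theorem, $x_k$ is eventually one of the points constructed above. So $\deg\pi=N$.

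The difference of two values (\ref{eq: small values}) has exact order $R$. Every other difference of two critical values has exact order $R^2$. Since $v$ is general, the order of growth of $D_X(Rv)$ is the degree of $D_X$. Therefore
\[
\deg D_X=2\binom{\delta}{2}+4\left[\binom{N}{2}-\binom{\delta}{2}\right]=2N(N-1)-\delta(\delta-1).\qedhere
\]
\end{proof}

The next computation follows the method of \cite{CT}.

\begin{prop}\label{prop: branch}
Let $\mathcal{R}$ be the ramification divisor of $\pi$. Then the divisor $\pi_*\mathcal{R}$ on $V$ has degree $\sigma$.
\end{prop}

\begin{proof}
Let $\mathcal{E}=\mathcal{T}^\perp\oplus\mathcal{O}_{\oX}(-1)$. The natural map from $\mathcal{E}$ to the trivial bundle with fibre $\C\oplus V$ is injective on every fibre. This is clear over $X$, and over $X_\infty$ it is (\ref{eq: transversality}). Let $\rho\colon\PP(\mathcal{E})\to\oX$ be the bundle of lines in $\mathcal{E}$. We obtain a morphism $\overline{\pi}\colon\PP(\mathcal{E})\to\PP^n$ whose restriction over $V$ is $\pi$.

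The divisor $\overline{\pi}^*H_\infty=\PP(\mathcal{T}^\perp)+\rho^*X_\infty$ is reduced. So no component of the ramification divisor $\overline{\mathcal{R}}$ of $\overline{\pi}$ dominates $H_\infty$. If $\zeta$ is the pull-back of the hyperplane class by $\overline{\pi}$, it follows that $\deg\pi_*\mathcal{R}=\overline{\mathcal{R}}\cdot\zeta^{n-1}$.

The bundle $\mathcal{E}$ has rank $n-m+1$, and $c(\mathcal{E})^{-1}=(p_0+\cdots+p_m)/(1-h)$. Hence
\[
\rho_*\zeta^{n-m+j}=\sum_{i=0}^jp_ih^{j-i},\qquad K_{\PP(\mathcal{E})}=\rho^*(K_{\oX}+p_1+h)-(n-m+1)\zeta .
\]
The class of $\overline{\mathcal{R}}$ is therefore $K_{\PP(\mathcal{E})}+(n+1)\zeta=\rho^*(2p_1-mh)+m\zeta$, and
\[
\overline{\mathcal{R}}\cdot\zeta^{n-1}=2\sum_{i=0}^{m-1}\int p_1p_ih^{m-1-i}-m(N-\delta)+mN=\sigma.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{section: proof}

To factor $D_X$ we must know the function $\varphi_u$ at a general point of each component of $\Sigma_X\cup B_X$. Recall that a critical point has type $A_k$ if in suitable local coordinates the function is a constant plus $s^{k+1}+z_2^2+\cdots+z_m^2$.

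\begin{dfn}\label{def: simple}
A function with finitely many critical points is \emph{simple} if one of the following holds:
\begin{itemize}
\item[$a)$] all critical points are nondegenerate and have distinct values;
\item[$b)$] all critical points are nondegenerate, and exactly one unordered pair of them has equal values;
\item[$c)$] one critical point has type $A_2$, the others are nondegenerate, and all have distinct values.
\end{itemize}
The variety $X$ is \emph{good} if it is transversal and $\varphi_u$ is simple for all $u$ outside a subvariety of codimension at least two in $V$.
\end{dfn}

We now keep $\oX$ fixed and let the Euclidean structure vary. Let $\mathcal{P}$ be the set of pairs $(S,H)$ of a quadratic form $S$ and a non-zero linear form $H$ on $\C^{n+1}$ with the following two properties: the restriction of $S$ to $\{H=0\}$ is nondegenerate, and $\oX$ is transversal when $\{H=0\}$ is taken as hyperplane at infinity and $\{S=H=0\}$ as isotropic quadric. This is an open subset of a vector space. To $(S,H)\in\mathcal{P}$ we attach the function
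\[
\varphi=S/H^2\quad\text{on}\quad\oX\setminus\{H=0\}.
\]
In suitable affine coordinates it is a squared distance function plus a constant. So it has finitely many critical points, by Section \ref{section: preliminaries}.

\begin{prop}\label{prop: codimension two}
The pairs $(S,H)$ for which $S/H^2$ is not simple form a constructible subset of codimension at least two in $\mathcal{P}$.
\end{prop}

\begin{proof}
The conditions of Definition \ref{def: simple} are constructible. Let $Y\subseteq\mathcal{P}$ be an irreducible subvariety of codimension at most one. We show that its general point gives a simple function.

Replace $Y$ with a small analytic neighbourhood of a general point. Then $Y$ is smooth and the critical points depend holomorphically on the point of $Y$. Their Milnor numbers, the ranks of their Hessians and the equalities among their values are constant on $Y$.

Fix $(S,H)\in Y$ and work in the affine chart $H=1$. A tangent vector to $\mathcal{P}$ is a pair $(\dot S,\dot H)$ of arbitrary polynomials of degrees at most $2$ and $1$. The corresponding variation of $\varphi$ is
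\[
\dot\varphi=\dot S-2\varphi\dot H .
\]
We call \emph{coincidence at level $t$} a functional $\lambda$ of one of the following two kinds:
\begin{itemize}
\item $\lambda(f)=f(x)-f(y)$, where $x\neq y$ are critical points of $\varphi$ with value $t$;
\item $\lambda(f)=df_x(v)$, where $x$ is a critical point with value $t$, and $v\neq 0$ is in the kernel of its Hessian.
\end{itemize}
If $(\dot S,\dot H)$ is tangent to $Y$, then $\lambda(\dot\varphi)=0$. For the first kind, this holds because the derivative of the critical value at $x$ is $\dot\varphi(x)$. For the second kind, differentiate the equation $d\varphi_x=0$ along $Y$ and evaluate on $v$. In both cases $\lambda(\varphi\dot H)=t\lambda(\dot H)$. So every coincidence gives an equation
\begin{equation}\label{eq: conormal}
\lambda(\dot S)-2t\,\lambda(\dot H)=0
\end{equation}
of the tangent space of $Y$. Note that $\lambda$ is non-zero on polynomials of degree at most one.

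Let $\lambda$ and $\lambda'$ be coincidences at levels $t$ and $t'$. As $Y$ has codimension at most one, their equations (\ref{eq: conormal}) are proportional. Taking $\dot H=0$, we see that $\lambda'=c\lambda$ on polynomials of degree at most two, with $c\neq 0$. Taking $\dot S=0$, we then get $t'=t$. Thus all coincidences occur at a single level $t$. If there is none, we are in case $a)$.

Polynomials of degree at most two restrict onto the functions on any subscheme of length three. Hence each of the following would give two coincidences that are not proportional: three critical points at level $t$; two critical points at level $t$, one of them degenerate; a Hessian of corank at least two. So the level $t$ contains either exactly two critical points, both nondegenerate, or exactly one, of corank one. The first possibility is case $b)$.

In the second, the critical point has type $A_k$ with $k\geq 2$ constant on $Y$. By the splitting lemma with parameters, there are local coordinates, depending holomorphically on the point of $Y$, in which $\varphi=t+s^{k+1}+z_2^2+\cdots+z_m^2$. Differentiating along $Y$, we get
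\[
\dot\varphi-\dot t\in(s^k,z_2,\ldots,z_m).
\]
If $k\geq 3$, then $\dot\varphi$ is constant on the subscheme of length three defined by $(s^3,z_2,\ldots,z_m)$. These are two independent conditions on $(\dot S,\dot H)$, which is impossible. So $k=2$, and we are in case $c)$.
\end{proof}

\begin{cor}\label{cor: good}
A smooth irreducible variety in general position is good.
\end{cor}

\begin{proof}
Map $(S,H)\in\mathcal{P}$ to the Euclidean structure $(H,S|_{H=0})$. The functions in a fibre of this map are the functions $\varphi_u+c$ of that structure, with $(u,c)\in\C^n\times\C$. By Proposition \ref{prop: codimension two}, those which are not simple have codimension at least two in a general fibre, and simplicity does not depend on $c$. Finally, $\operatorname{GL}_{n+1}(\C)$ acts transitively on Euclidean structures. So choosing a general structure is the same as moving $\oX$ by a general projective transformation.
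\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Corollary \ref{cor: good}, it is enough to prove the statement for a good variety $X$. By Lemma \ref{lmm: purity}, $\Sigma_X$ and $B_X$ are hypersurfaces. At a general point of a component of $B_X$ the function $\varphi_u$ is of type $b)$, and at a general point of a component of $\Sigma_X$ it is of type $c)$. In particular there is no common component.

Near a point of type $b)$, the polynomial $D_X$ is a unit times $(t_1-t_2)^2$. By (\ref{eq: gradient}), $t_1-t_2$ is a reduced local equation of $B_X$. So $D_X$ vanishes to order $2$ along $B_X$.

Consider now a point of type $c)$. Near the degenerate critical point there are coordinates on $X$, depending holomorphically on $u$, in which
\[
\varphi_u=\tfrac13s^3-\alpha(u)s+\beta(u)+z_2^2+\cdots+z_m^2 .
\]
Here $\mathcal{N}$ is defined by $s^2=\alpha(u)$ and $z_2=\cdots=z_m=0$. Since $\mathcal{N}$ is smooth, $d\alpha\neq 0$, and $\alpha$ is a reduced local equation of $\Sigma_X$. The two nearby critical values satisfy $(t_1-t_2)^2=\frac{16}{9}\alpha^3$. So $D_X$ vanishes to order $3$ along $\Sigma_X$. Moreover, the ramification divisor is $\{s=0\}$, and it maps isomorphically onto $\{\alpha=0\}$. Thus $\pi_*\mathcal{R}$ is the reduced divisor $\Sigma_X$, and $\deg\Sigma_X=\sigma$ by Proposition \ref{prop: branch}.

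We conclude that $D_X=cF^3G^2$. Proposition \ref{prop: degree D} now gives
\[
2N(N-1)-\delta(\delta-1)=3\sigma+2\deg B_X,
\]
which is (\ref{eq: main}).
\end{proof}

\begin{rmk}\label{rmk: hypersurfaces}
Being good is a constructible condition on the equation of a hypersurface of degree $d$. It holds at a general point of the orbit of every smooth hypersurface, so it holds for a general hypersurface. In this case $\mathcal{K}=\mathcal{O}(1-d)$ and $p_i=(d-1)^ih^i$. Hence $\sigma=(n-1)\delta+2(N-d)$, and (\ref{eq: main}) gives $\deg B_X=b(n,d)$.
\end{rmk}

\section{The medial axis of a real hypersurface}\label{section: real}

In this section $X=\{f=0\}$ is a hypersurface of degree $d\geq 3$. The main step towards Theorem \ref{thm: real} is the irreducibility of $Z_X$. For an ellipse, the chords $x-y$ have constant direction on each component of $Z_X$. We first show that in higher degree their direction is unconstrained.

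We will use the following observation. If $\|u-x\|^2=\|u-y\|^2$, then
\begin{equation}\label{eq: chord}
\langle x-y,u-y\rangle=-\langle x-y,u-x\rangle=\tfrac12\|x-y\|^2 .
\end{equation}
So if $(u,x,y)\in Z_X$ and $x-y$ is not isotropic, then $x-y$ lies neither in $T_xX$ nor in $T_yX$.

\begin{lmm}\label{lmm: chords}
If $f$ is general, then the map $Z_X\to\PP(V)$, $(u,x,y)\mapsto[x-y]$, is dominant on every component of $Z_X$.
\end{lmm}

\begin{proof}
Let $T$ be the set of triples $(u,x,y)$ of distinct points of $V$ with $\langle x-y,2u-x-y\rangle=0$. It is irreducible, because this quadric has rank $2n\geq 4$. Let $\mathcal{Z}$ be the set of $(f,u,x,y)$, with $(u,x,y)\in T$ and $\deg f\leq d$, such that
\[
f(x)=f(y)=0,\qquad\nabla f(x)\in\C(u-x),\qquad\nabla f(y)\in\C(u-y).
\]
The $1$-jets of a cubic at two distinct points can be prescribed freely. So $\mathcal{Z}$ is a vector bundle over $T$, and it is irreducible.

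We have left out the triples with $u=x$ or $u=y$. They depend on $2n-1$ parameters and impose $n+1$ conditions on $f$, so for general $f$ they form a subset of $Z_X$ of dimension at most $n-2$. By Lemma \ref{lmm: purity}, the fibre of $\mathcal{Z}$ over a general $f$ is dense in $Z_X$. A proper closed subset of $\mathcal{Z}$ contains no component of a general fibre. Hence it is enough to find one point of $\mathcal{Z}$ with the following open property: $x$ and $y$ are smooth points of $\{f=0\}$, they are nondegenerate critical points of $\varphi_u$, and the map $[x-y]$ is a local isomorphism on the fibre.

Choose a triple in $T$ with $v=x-y$ not isotropic, and $f$ above it with $\nabla f(x)\neq 0$ and $\nabla f(y)\neq 0$. Let $A_x$ and $A_y$ be the Hessians of $\frac12\varphi_u$ at $x$ and $y$. Let $\kappa$ be a quadratic form on $V/\C v$, and let $\ell$ be an affine function with $\ell(x)=1$ and $\ell(y)=0$. Adding the cubic $\xi\mapsto\kappa(\xi-x)\ell(\xi)$ to $f$ changes neither its $1$-jet at $x$ nor its $2$-jet at $y$. By (\ref{eq: chord}) we have $T_xX\cong V/\C v$, so this operation changes $A_x$ by an arbitrary form. The same holds with $x$ and $y$ exchanged. Thus $A_x$ and $A_y$ can be prescribed independently.

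Take them nondegenerate. The fibre is then locally the hypersurface $\{t_x(u)=t_y(u)\}$, where $t_x$ and $t_y$ are the two critical values. By (\ref{eq: gradient}), $[x-y]$ is its Gauss map. This map is a local isomorphism if the Hessian of $t_x-t_y$ is nondegenerate on $v^\perp$. Regard $w\in V$ as a covector on $T_xX$ and on $T_yX$. The derivative of $x(u)$ in the direction $w$ is $A_x^{-1}w$, so by (\ref{eq: gradient}) this Hessian is
\[
w\mapsto 2A_y^{-1}(w,w)-2A_x^{-1}(w,w).
\]
Both maps $v^\perp\to(T_xX)^*$ and $v^\perp\to(T_yX)^*$ are isomorphisms. So the form is nondegenerate on $v^\perp$ for general $A_x$ and $A_y$.
\end{proof}

\begin{prop}\label{prop: irreducible}
If $f$ is general, then $Z_X$ and $B_X$ are irreducible.
\end{prop}

\begin{proof}
Both are non-empty, because $\deg B_X=b(n,d)>0$. Fix a general $f$, and replace $\langle\cdot,\cdot\rangle$ with a variable nondegenerate symmetric form $q$ on $V$. Call $Z_q$ the resulting variety of triples. Changing $q$ amounts to a linear change of variables in $f$. So Lemma \ref{lmm: chords} holds for general $q$, and it is enough to prove that $Z_q$ is irreducible for general $q$.

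Let $U\subseteq X\times X$ be the set of pairs $(x,y)$ such that $v=x-y$ lies neither in $T_xX$ nor in $T_yX$. It is open, hence irreducible. The triple $(u,x,y)$ belongs to $Z_q$ if and only if
\[
q(u-x,T_xX)=0,\qquad q(2u-x-y,v)=0,\qquad q(u-y,T_yX)=0 .
\]
For $(x,y)\in U$, the first two conditions determine $u$. Write $w'\in T_yX$ as $w+cv$ with $w\in T_xX$. The first two conditions give $2q(u-y,w')=q(v,2w+cv)$. So the third condition reads
\begin{equation}\label{eq: condition on q}
q(v,W)=0,\qquad W\coloneqq\{2w+cv\ |\ w'\in T_yX\},
\end{equation}
and $W\subseteq V$ is a hyperplane that depends only on $(x,y)$. These are $n-1$ independent linear conditions on $q$, which span the subspace $v\cdot W$ of $\operatorname{Sym}^2V$. Therefore the set $Y$ of all $(x,y,q)$ satisfying (\ref{eq: condition on q}) is open in a vector bundle over $U$, and it is irreducible. By Lemma \ref{lmm: chords} and (\ref{eq: chord}), its fibre $Y_q$ is a dense open subset of $Z_q$ for general $q$.

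Let $U_2\subseteq U\times U$ be the open set on which the data $(v,W)$ and $(v',W')$ of the two pairs satisfy $v'\notin\C v$ and $v'\notin W$. There, $v\cdot W\cap v'\cdot W'=0$ by unique factorization in the symmetric algebra. Consider the fibre product of $Y$ with itself over the space of forms $q$. Its part $Y_2$ lying over $U_2$ is open in a vector bundle over $U_2$, hence irreducible.

For general $q$, the set $Y_2$ is dense in $Y_q\times Y_q$. Indeed, by Lemma \ref{lmm: chords}, at a general point of any component of $Y_q\times Y_q$ we have $v'\notin\C v$ and $q(v,v')\neq 0$, and the latter implies $v'\notin W$ by (\ref{eq: condition on q}).

Let $K$ be the function field of the space of forms, and let $L$ be that of $Y$. We have shown that $\operatorname{Spec}(L\otimes_KL)$ is irreducible. If $K'$ is the algebraic closure of $K$ in $L$, then the subring $K'\otimes_KK'$ has no non-trivial idempotents. In characteristic zero this forces $K'=K$. So the generic fibre of $Y$ is geometrically irreducible, and $Y_q$ is irreducible for general $q$. The same follows for $Z_q$ and for the closure of its image in $V$.
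\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: real}]
We begin with $ii)$. By Remark \ref{rmk: hypersurfaces} and Proposition \ref{prop: irreducible}, $B_X$ is an irreducible hypersurface of degree $b(n,d)$ containing $\Med(A)$. It remains to show that the semialgebraic set $\Med(A)$ has dimension $n-1$.

The set $A$ is a closed smooth hypersurface of $\R^n$. It is not a hyperplane, so it is not convex. By the Bunt--Motzkin theorem, a closed set with empty medial axis is convex. Hence there is a point $u\in\Med(A)$. It has finitely many nearest points, because $\pi$ is finite. Let $x$ be one of them. Choose disjoint compact neighbourhoods in $A$, one $A_1$ of $x$ and one $A_2$ of the other nearest points. For $u'$ in a small ball about $u$, all nearest points of $u'$ lie in $A_1\cup A_2$. So the zeros in this ball of the function $\dist(\cdot,A_1)-\dist(\cdot,A_2)$ belong to $\Med(A)$. This function is negative on the segment from $u$ towards $x$, and positive on the segment towards another nearest point. Thus $\Med(A)$ contains a set that separates the ball, and it has dimension $n-1$.

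We turn to $i)$. Choose general real polynomials $f_k\to f$ of degree $d$, with real zero sets $A_k$. Since $\nabla f\neq 0$ on $A$, the functions $r_k=\dist(\cdot,A_k)$ converge locally uniformly to $r=\dist(\cdot,A)$. By $ii)$ there is a polynomial $G_k$ of degree $b(n,d)$ vanishing on $\Med(A_k)$. We scale its coefficient vector to have norm one and assume, passing to a subsequence, that $G_k\to G\neq 0$. It is enough to show that $\dist(u,\Med(A_k))\to 0$ for every $u\in\Med(A)$, because then $G(u)=0$. This semicontinuity of the medial axis is known (see \cite{BDD}), and we include a proof.

If it fails, there is $\varepsilon>0$ such that, for infinitely many $k$, the ball of radius $2\varepsilon$ about $u$ meets neither $A_k$ nor $\Med(A_k)$. On this ball the nearest point in $A_k$ is unique and continuous, so $r_k$ is of class $C^1$ with $|\nabla r_k|=1$. Following an integral curve of $\nabla r_k$ from $u$ for time $\varepsilon$, we reach a point $u_k$ with $|u_k-u|\leq\varepsilon$ and $r_k(u_k)=r_k(u)+\varepsilon$. A limit point $u'$ of the $u_k$ satisfies $|u'-u|\leq\varepsilon$ and $r(u')=r(u)+\varepsilon$. For every nearest point $x\in A$ of $u$ we get
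\[
r(u)+\varepsilon\leq|u'-x|\leq|u'-u|+|u-x|\leq\varepsilon+r(u).
\]
So $u'\neq u$, and $u$ lies on the segment from $u'$ to $x$. This determines $x$, which contradicts $u\in\Med(A)$.
\end{proof}

\section{Examples with curves and surfaces}\label{section: examples}

We first check (\ref{eq: main}) on quadrics, where all components of $B_X$ can be found by hand. Then we list some further values.

\subsection{Conics and quadric surfaces}
For a general conic we have $N=4$, $\delta=2$ and $\sigma=6$. The discriminant has degree $22=3\cdot 6+2\cdot 2$. Its factors are the sextic evolute and the two axes.

For a general quadric surface we have $N=6$, $\delta=2$ and $\sigma=12$, so $\deg B_X=11$. The three planes of symmetry are components of $B_X$. To find the others, note that two lines of $\oX$ pass through each of the four points of $X_\infty\cap Q$. Let $x_0+\C a$ be one of these eight lines. Since $a$ is isotropic, $\varphi_u$ is constant on the line exactly when $u$ lies in the plane $\langle u-x_0,a\rangle=0$. In that case the level curve of $\varphi_u$ is the union of the line and a residual curve, and the two points where they meet are critical points with the same value. We obtain eight planes, and $3+8=11$.

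\subsection{Curves}
For a smooth curve of degree $d$ and genus $g$ in general position in $\PP^n$, we have $\delta=2d+2g-2$, $N=d+\delta$ and $\sigma=3\delta$. Hence
\[
\deg B_X=(3d+2g-2)(3d+2g-3)-2(d+g-1)(d+g+3).
\]
This is $18$ for a twisted cubic and $68$ for an elliptic quartic. For a smooth plane curve it becomes
\[
b(2,d)=\frac{d(d-1)(d^2+3d-8)}{2}.
\]

\subsection{Higher dimensions}
For the Veronese surface in general position in $\PP^5$ we find $N=13$, $\delta=3$ and $\sigma=36$, so $\deg B_X=99$. The following table gives the degree $b(n,d)$ of the Zariski closure of the medial axis of a general real hypersurface with real points.
\[
\begin{array}{c|rrr}
 & d=3 & d=4 & d=5\\ \hline
n=2 & 30 & 120 & 320\\
n=3 & 264 & 1770 & 7220\\
n=4 & 1470 & 18708 & 126460
\end{array}
\]
For fixed $n$ we have $b(n,d)=\frac12d^{2n}+O(d^{2n-1})$.

\end{document}
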